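\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Stationary isothermic surfaces\\ and an elementary characterization of the hyperplane\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Omega\subset\mathbb R^N$ be the region above a continuous entire graph, with the uniform exterior sphere condition. Suppose that $\Omega$ starts at temperature $0$ and its boundary is held at temperature $1$. Magnanini and Sakaguchi proved that a stationary isothermic surface can exist only if the graph is a hyperplane, provided that $N=3$, or the graph is Lipschitz, or its curvatures satisfy a local sign condition. We give one elementary proof that covers all three cases and needs none of these provisos. It rests on the maximum principle and Green's identity, and uses no Bernstein or Liouville-type theorem.
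\end{abstract}

\section{Introduction}

Given a domain $\Omega\subset\mathbb R^N$, denote by $u=u(x,t)$ the bounded solution of
\begin{equation}\label{heat}
\begin{cases}
\partial_tu=\Delta u&\text{in }\Omega\times(0,\infty),\\
u=1&\text{on }\partial\Omega\times(0,\infty),\\
u=0&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
A {\it stationary isothermic surface} is a hypersurface $\Gamma\subset\Omega$ on which $u$ depends only on $t$. Half-spaces, balls and circular cylinders contain such surfaces, and the question is whether other domains do. Magnanini and Sakaguchi characterized the ball among bounded domains in this way \cite{MS1}, and studied unbounded domains in \cite{MS2}.

In this paper
\begin{equation}\label{epigraph}
\Omega=\{x=(x',x_N)\in\mathbb R^N: x_N>\varphi(x')\},\qquad \varphi\in C(\mathbb R^{N-1}),
\end{equation}
and we impose the {\it uniform exterior sphere condition}: for some $r_0>0$, each $\xi\in\partial\Omega$ belongs to a closed ball of radius $r_0$ that meets $\overline\Omega$ only at $\xi$. In this setting, \cite[Theorem 1.1]{MS3} states that a stationary isothermic surface forces $\partial\Omega$ to be a hyperplane in each of the following cases:
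\begin{itemize}
\item[(i)] $N=3$;
\item[(ii)] $N\ge4$ and $\varphi$ is globally Lipschitz;
\item[(iii)] $N\ge4$ and, on some non-empty open subset of $\partial\Omega$, either the mean curvature is non-negative or all the principal curvatures are non-positive.
\end{itemize}
Curvatures always refer to the upward normal. The proof in \cite{MS3} treats the cases separately. Case (i) uses Bernstein's theorem. Case (ii) uses existence theory and gradient estimates for the minimal surface equation, Moser's theorem \cite{Mo}, and a compactness argument at infinity. Sakaguchi \cite{S1,S2} later developed this method further, removing the exterior sphere condition in (i) and (ii) and weakening (ii) to $\sup_{|x'-y'|\le1}|\varphi(x')-\varphi(y')|<\infty$. The sliding method gives shorter proofs under other assumptions on $\varphi$, which do not cover all Lipschitz functions; see \cite{MS4} and \cite[Theorem 1.1 and Remark 1.2]{S2}.

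We prove the following theorem, which contains \cite[Theorem 1.1]{MS3}.

\begin{theorem}\label{main}
Let $N\ge2$, and let the domain \eqref{epigraph} satisfy the uniform exterior sphere condition. If $u$ has a stationary isothermic surface $\Gamma$, then $\partial\Omega$ is a hyperplane.
\end{theorem}

\noindent
{\bf Remark.} The idea is to estimate the flux through $\Gamma$ from both sides. The region above $\Gamma$ turns out to be mean convex, so the flux is at most that of a half-space. The layer below $\Gamma$ is made of normal tubes that are wider in the middle than at their ends, so at low frequency it conducts at least as well as a flat layer, on average. The two estimates are compatible only if the tubes do not widen at all, which means that $\partial\Omega$ is flat.

\section{A proof of Theorem \ref{main}}

Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and, for $\lambda>0$,
$$
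W(x)=W_\lambda(x)=\lambda^2\int_0^\infty u(x,t)e^{-\lambda^2t}\,dt .
$$
The function $W$ is continuous on $\overline\Omega$ and real analytic in $\Omega$, takes values in $[0,1]$, and satisfies
\begin{equation}\label{W}
\Delta W=\lambda^2W\ \text{ in }\Omega,\qquad W=1\ \text{ on }\partial\Omega,\qquad W=a(\lambda)\ \text{ on }\Gamma
\end{equation}
for some constant $a(\lambda)$.

Let $m(r)$ be the mean of $e^{r\omega_N}$ over the unit sphere $\{|\omega|=1\}$. Then $m(0)=1$, $m$ increases on $[0,\infty)$, and $(\log m)'(r)\to1$ as $r\to\infty$. The function $m(\lambda|x|)$ solves the equation in \eqref{W} and tends to infinity with $|x|$. By subtracting a small multiple of it, one sees that the comparison principle holds for bounded sub- and supersolutions in unbounded domains. Comparison gives
\begin{align}
W(x)&\le \frac{m(\lambda|x-q|)}{m(\lambda\rho)}\quad\text{in }\overline{B_\rho(q)},&&\text{if }B_\rho(q)\subset\Omega,\label{inner}\\
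W(x)&\ge e^{-(\lambda+N/\rho)(|x-q|-\rho)}\quad\text{in }\overline\Omega,&&\text{if }B_\rho(q)\cap\Omega=\emptyset,\label{outer}
\end{align}
since the last exponential is a subsolution for $|x-q|\ge\rho$. In particular,
\begin{equation}\label{varadhan}
e^{-(\lambda+N/r_0)d}\le W\le 1/m(\lambda d)\quad\text{in }\overline\Omega .
\end{equation}

The first lemma describes the geometry. Assertions (1), (2) and (4) are known from \cite{MS1,MS2,MS3}. We prove them here so that nothing depends on those papers.

\begin{lemma}\label{geometry}
After enlarging $\Gamma$ if necessary, there is $R>0$ such that the following hold, with $D=\{x\in\Omega:d(x)<R\}$.
\begin{itemize}
\item[\rm(1)] $\Gamma=\{x\in\Omega:d(x)=R\}$, and this is the graph of a real analytic function $\psi$ on $\mathbb R^{N-1}$. Moreover, $W>a(\lambda)$ in $D$ and $W<a(\lambda)$ above $\Gamma$.
\item[\rm(2)] $\partial\Omega$ is smooth, with inward unit normal $\nu$ and principal curvatures $\kappa_j\in[-1/r_0,1/R)$. The map $(\xi,s)\mapsto\xi+s\nu(\xi)$ is a diffeomorphism of $\partial\Omega\times[0,R]$ onto $\overline D$, and $d(\xi+s\nu(\xi))=s$.
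\item[\rm(3)] $a(\lambda)=e^{-\lambda R}$ for every $\lambda>0$.
\item[\rm(4)] $\prod_{j=1}^{N-1}(1-R\kappa_j)=1$ on $\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{varadhan}, $W\to0$ along each upward vertical ray. Comparison with vertical translates and the strong maximum principle give $\partial W/\partial x_N<0$. Hence $\{W_1=a(1)\}$ is an analytic entire graph containing $\Gamma$ as an open subset. By analyticity, $W_\lambda=a(\lambda)$ on this whole graph for every $\lambda$, and we call it $\Gamma$ from now on. From \eqref{varadhan} we get Varadhan's formula \cite{Va}, $-\lambda^{-1}\log W\to d$ as $\lambda\to\infty$, so $d$ equals a constant $R$ on $\Gamma$. Finally, $d$ increases strictly with $x_N$, because an upward translation moves any closed ball in $\overline\Omega$ into $\Omega$. This proves (1).

(2) Let $n=(n',n_N)$ be the upward unit normal to $\Gamma$, and let $\hat\kappa_j$ be its principal curvatures. If $\xi\in\partial\Omega$ is nearest to $p\in\Gamma$, then $B_R(\xi)$ touches $\Gamma$ from below at $p$, so
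$$
\xi=P(p):=p-Rn(p).
$$
The map $P:\Gamma\to\partial\Omega$ is onto: given $\xi\in\partial\Omega$, the map $x'\mapsto\xi'+Rn'(x',\psi(x'))$ has a fixed point in $\{|x'-\xi'|\le R\}$ by Brouwer's theorem. The exterior ball at $\xi=P(p)$ is tangent to $B_R(p)$, so its center is $q=\xi-r_0n(p)$. Thus $\xi$ determines $p$. Also, $B_{R+r_0}(q)$ touches $\Gamma$ from below at $p$, so $\hat\kappa_j\ge-1/(R+r_0)$, and the eigenvalues $1+R\hat\kappa_j$ of the differential of $P$ are positive. Hence $P$ is a proper injective immersion, and $\partial\Omega$ is a smooth hypersurface with
$$
\nu(\xi)=n(p),\qquad \kappa_j=\frac{\hat\kappa_j}{1+R\hat\kappa_j}\in\Big[-\frac1{r_0},\frac1R\Big).
$$
Since $\xi$ is the unique boundary point nearest to $p$, it is also the unique one nearest to $\xi+s\nu(\xi)$ for $0\le s\le R$. Every point of $\overline D$ has this form, and the Jacobian $\prod_j(1-s\kappa_j)$ is positive. This proves (2).

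(3) Let $\rho>R$. Since $\varphi$ is continuous, there are points at distance $\rho$ from $\partial\Omega$ on both sides of it. So on each side some ball of radius $\rho$ touches $\partial\Omega$. Evaluating \eqref{inner} and \eqref{outer} at $\xi+R\nu(\xi)\in\Gamma$, where $\xi$ is the respective point of contact, we get
$$
e^{-(\lambda+N/\rho)R}\le a(\lambda)\le\frac{m(\lambda(\rho-R))}{m(\lambda\rho)} .
$$
Both bounds tend to $e^{-\lambda R}$ as $\rho\to\infty$.

(4) Fix $\theta\in(0,1)$. For all large $\lambda$,
\begin{equation}\label{layer}
e^{-\lambda d/\theta}\le W\le e^{-\theta\lambda\min\{d,R/2\}}\quad\text{in }\overline\Omega .
\end{equation}
The lower bound follows from \eqref{varadhan}. For the upper bound, \eqref{inner} and (2) give $W\le m(\lambda(R-d))/m(\lambda R)$ in $\overline D$, while $W\le e^{-\lambda R}$ above $\Gamma$.

Fix $\xi\in\partial\Omega$, and put $p=\xi+R\nu(\xi)$, $S=\partial B_R(p)$ and $\ell(x)=(x-\xi)\cdot\nu(\xi)$. The average of $W-e^{-\lambda\ell}$ over rotations about $p$ is a radial solution in $B_R(p)$, hence a multiple of $m(\lambda|x-p|)$. It vanishes at $p$ by (3), so
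\begin{equation}\label{balance}
\int_SW\,d\sigma=\int_Se^{-\lambda\ell}\,d\sigma .
\end{equation}
On $S$, both $\ell$ and $d$ are positive except at $\xi$. Parametrize $S$ near $\xi$ by coordinates $y$ on the tangent plane, along the principal directions of $\partial\Omega$. Then
$$
\ell=\frac{|y|^2}{2R}+o(|y|^2),\qquad d=\sum_{j=1}^{N-1}(1-R\kappa_j)\frac{y_j^2}{2R}+o(|y|^2).
$$
Insert \eqref{layer} into \eqref{balance} and let $\lambda\to\infty$. Laplace's method, that is, rescaling $y$ by $\sqrt\lambda$ and evaluating the Gaussian integrals, gives
$$
\theta^{N-1}\le\prod_{j=1}^{N-1}(1-R\kappa_j)\le\theta^{1-N}.
$$
Now let $\theta\to1$.
\end{proof}

From now on we use the coordinates $(\xi,s)$ in $\overline D$, and $C$ denotes positive constants that depend only on $N$, $R$ and $r_0$. With
$$
J(\xi,s)=\prod_{j=1}^{N-1}(1-s\kappa_j(\xi)),
$$
we have $dx=J\,ds\,d\sigma(\xi)$ and $\Delta d=J_s/J$. The function $\log J$ is concave in $s$ and, by (4), vanishes at $s=0$ and $s=R$. Together with $\kappa_j\ge-1/r_0$, this gives
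\begin{equation}\label{J}
1\le J\le C,\qquad \sum_{j=1}^{N-1}\hat\kappa_j=-J_s(\xi,R)\ge0 .
\end{equation}
Since $J-1$ is a non-negative polynomial on $[0,R]$ of degree less than $N$, the equivalence of norms in finite dimensions gives
\begin{equation}\label{poly}
\max_{0\le s\le R}|J_s(\xi,s)|\le C\int_0^R(J(\xi,s)-1)\,ds .
\end{equation}
In particular, $|\Delta d|\le C$ in $D$.

The second lemma bounds the flux through $\Gamma$ by using the region above it.

\begin{lemma}\label{flux}
We have $W\ge e^{-\lambda d}$ above $\Gamma$. Consequently, $-W_s\le\lambda e^{-\lambda R}$ on $\Gamma$.
\end{lemma}

\begin{proof}
Recall that $W=e^{-\lambda d}$ on $\Gamma$. If the first claim fails, then for small $\delta>0$ the function $e^{-\lambda d}-W-\delta m(\lambda|x|)$ has a positive local maximum at a point $x_0$ above $\Gamma$. Write $x_0=\xi+d(x_0)\nu$, with $\xi\in\partial\Omega$ and $\nu=\nu(\xi)$. Near $\xi+R\nu$, the surface $\Gamma$ consists of the points $\xi+y+(R+f(y))\nu$ with $y\perp\nu$, where $f(0)=0$, $\nabla f(0)=0$, and $\Delta f(0)\ge0$ by \eqref{J}. Define
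$$
g(\xi+y+\tau\nu)=\tau-f(y).
$$
By the triangle inequality, $d\le g$ near $x_0$, with equality at $x_0$. So $v=e^{-\lambda g}-W-\delta m(\lambda|x|)$ also has a positive local maximum at $x_0$. But $|\nabla g|=1$ and $\Delta g\le0$ at $x_0$, so $\Delta v\ge\lambda^2v>0$ there, a contradiction. The second claim follows by differentiating along the normal to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\lambda\le1$ put
$$
h=R\,\frac{1-W}{1-e^{-\lambda R}} .
$$
Since $\partial\Omega$ is smooth and $W$ is constant on it, $h$ is smooth on $\overline D$ by boundary regularity \cite[Section 6.4]{GT}. The two lemmas give
\begin{equation}\label{h}
\begin{gathered}
0\le h\le R\ \text{ and }\ |\Delta h|\le C\lambda\ \text{ in }D,\qquad h=d\ \text{ on }\partial D,\\
h_s\le\frac{\lambda R}{e^{\lambda R}-1}\le1\ \text{ on }\Gamma .
\end{gathered}
\end{equation}
For $0<\varepsilon\le1$ let $\zeta(x)=\exp(-\varepsilon\sqrt{1+|x|^2})$, so that $|\nabla\zeta|+|\Delta\zeta|\le C\varepsilon\zeta$. Writing $\iint$ for the integral over $\partial\Omega\times[0,R]$ with respect to $ds\,d\sigma$, we consider the finite quantities
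$$
I=\int_D\zeta\,dx,\qquad Z=\int_D\zeta\,|h-d|\,dx,\qquad Q=\iint\zeta\,(J-1).
$$
We claim that
\begin{align}
Z&\le C(Q+\lambda I),\label{first}\\
Q&\le C\varepsilon(Z+Q)+C\lambda I.\label{second}
\end{align}
These inequalities imply the theorem. Indeed, for a fixed small $\varepsilon$ they give $Q\le C\lambda I$. As $Q$ and $I$ do not depend on $\lambda$, it follows that $Q=0$. Thus $J\equiv1$, all the $\kappa_j$ vanish, and $\partial\Omega$ is a hyperplane.

Both inequalities come from Green's identity, in the following form. Let $Y\in C^2(\overline D)$ be bounded, with $\Delta Y$ bounded below. Suppose that on $\partial D$ it vanishes and has non-positive outward derivative. If $0\le\eta\in C^2(\overline D)$ and $\eta+|\nabla\eta|+|\Delta\eta|\le C\zeta$, then
\begin{equation}\label{green}
\int_D\eta\,\Delta Y\,dx\le\int_DY\Delta\eta\,dx .
\end{equation}
To see this, replace $\eta$ by $\eta(x)\chi(x/k)$, where $0\le\chi\in C_c^\infty(\mathbb R^N)$ equals $1$ near the origin. Then let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

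\medskip\noindent
{\it Proof of \eqref{first}.}
Let $M=1+\sup_D|\Delta d|$ and $\eta=(e^{MR}-e^{Md})\zeta$. Since $\Delta e^{Md}\ge1$, we have $\Delta\eta\le-\zeta+C\varepsilon\zeta\le-\zeta/2$ for small $\varepsilon$. For $\delta>0$, the function $Y=\sqrt{(h-d)^2+\delta^2}-\delta$ vanishes on $\partial D$ together with its gradient, and $\Delta Y\ge-|\Delta(h-d)|$ by convexity. Applying \eqref{green} and letting $\delta\to0$, we obtain
$$
Z\le C\int_D\zeta\,|\Delta(h-d)|\,dx\le C\lambda I+C\iint\zeta\,|J_s| .
$$
On each normal segment $\zeta$ varies by a factor of at most $e^R$. So the last integral is at most $CQ$, by \eqref{poly}.

\medskip\noindent
{\it Proof of \eqref{second}.}
Take $\eta=\zeta$ and $Y=(h^2-d^2)/2$. By \eqref{h}, we have $Y=0$ on $\partial D$, $\nabla Y=0$ on $\partial\Omega$, and $Y_s=R(h_s-1)\le0$ on $\Gamma$. Moreover,
$$
\Delta Y=|\nabla h|^2+h\Delta h-1-d\,\Delta d
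$$
is bounded below, so \eqref{green} applies. Since $J|\nabla h|^2\ge Jh_s^2\ge2h_s-1/J$, we have
$$
J\Delta Y\ge2h_s-\frac1J-(sJ)_s-C\lambda=\frac{J-1}J+E_s-C\lambda,
$$
where $E=2(h-s)-s(J-1)$ vanishes at $s=0$ and $s=R$. Multiply by $\zeta$, integrate by parts in $s$, and use \eqref{green} to get
$$
\iint\zeta\,\frac{J-1}J\le\int_DY\Delta\zeta\,dx+\iint\zeta_sE+C\lambda I .
$$
Here $|Y|\le R|h-d|$, $|E|\le2|h-d|+R(J-1)$ and $1\le J\le C$. This gives \eqref{second} and completes the proof.
\end{proof}

\section{Concluding remarks}

Several ingredients above come from earlier work. The proof of Lemma \ref{geometry}(4) is a version of the balance law and boundary layer argument of \cite{MS1}. The fact that the product equals $1$, and the resulting mean convexity of $\Gamma$, were obtained in \cite{MS3} from the divergence theorem. Here the value $1$ comes from Lemma \ref{geometry}(3), whose proof is a touching argument in the spirit of the sliding method of \cite{BCN,MS4}. Lemma \ref{flux} expresses the known superharmonicity of the distance function in a mean convex domain (see \cite{LLL}), and is proved with Calabi's support functions \cite{Ca}. The regularization in the proof of \eqref{first} is Kato's \cite{Ka}.

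The step that appears to be new is the use of the flux bound, through \eqref{first} and \eqref{second}. The proofs in \cite{MS3,S2} extract a curvature equation from the short-time behavior of $u$ and then work with that equation alone, which leads to minimal surface theory. We also use the limit $\lambda\to0$, which corresponds to large times. The error caused by the weight $\zeta$ is then a small multiple of $Q$ itself, so neither the dimension nor the growth of $\varphi$ plays a role.

For the same reason, our argument does not give the Liouville-type theorems for Weingarten hypersurfaces in \cite{S1,S2}. Theorem \ref{main} also does not contain \cite[Theorem 1.3]{S2}, which restricts the dimension or the oscillation of $\varphi$, but requires no exterior sphere condition and covers the Cauchy problem as well.

\end{document}
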